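\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Cyclic Multi-Block ADMM Fails on Almost All Large\\
Gaussian Linear Systems and Linear Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

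\begin{document}
\maketitle

\begin{abstract}
Consider solving a linearly constrained convex problem by sweeping cyclically through $K\ge3$ primal blocks and updating the multiplier after each sweep. This is the pattern of the direct extension of the ADMM and of the block successive upper-bound minimization method of multipliers (BSUM-M). The scheme is known to diverge on specially constructed instances, and to converge under an error bound when the dual stepsize is small enough. We determine how small the stepsize must be on a typical instance. For a Gaussian square linear system, and for a solvable Gaussian linear program, with $m$ equality constraints, the critical ratio $\gamma^*$ of dual stepsize to penalty satisfies
$\Pb(m^{1/3}\gamma^*>t)\to\exp(-C_*t^{3/2})$
with an explicit constant $C_*>0$. Hence, for every fixed value of this ratio in $(0,2]$, however small, the method fails to converge with probability tending to one. The result holds for exact, proximal and linearized block updates, for every penalty, and for any number of comparable blocks from three upward.
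\end{abstract}

\noindent{\bf AMS(MOS) Subject Classifications:} 90C05, 90C25, 65K05, 60B20.

\section{Introduction}

Consider the block structured convex problem
\begin{equation}\label{eq:problem}
\mbox{minimize}\ \ f(x_1,\dots,x_K)\qquad
\mbox{subject to}\ \ E_1x_1+\dots+E_Kx_K=q,\quad x_k\in X_k,
\end{equation}
where $x_k\in\R^{n_k}$ and $E=(E_1,\dots,E_K)\in\R^{m\times n}$. The simplest decomposition method for \eqref{eq:problem} minimizes the augmented Lagrangian, or an upper bound of it, over one block at a time, and takes one dual ascent step per sweep. For $K\ge3$ this method can diverge \cite{CHYY}, while a sufficiently small dual stepsize makes it converge on a large class of problems \cite{HL,BSUMM}. These facts leave two questions open. Is divergence exceptional or typical? And how small must the stepsize be on an instance that was not designed to defeat the method? This paper answers both questions for the two basic random models below.

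\subsection{Motivating Examples}

The first example is the square linear system
\begin{equation}\label{eq:LS}
\mbox{minimize}\ \ 0\qquad\mbox{subject to}\ \ E_1x_1+\dots+E_Kx_K=q,\qquad n=m .
\end{equation}
The counterexample of \cite{CHYY} is a $3\times3$ instance of \eqref{eq:LS}. It is also the first test problem for the BSUM-M in \cite{BSUMM}.

The second example is the linear program
\begin{equation}\label{eq:LP}
\mbox{minimize}\ \ c^Tx\qquad\mbox{subject to}\ \ E_1x_1+\dots+E_Kx_K=q,\quad x\ge0 .
\end{equation}
Splitting $x$ into many blocks is attractive here because no large matrix has to be factorized. Near a nondegenerate vertex solution the method sees only the $m$ columns of the optimal basis. A square system therefore governs its final phase, even when $E$ is wide and well conditioned.

\subsection{Literature Review}

The two-block ADMM converges on convex problems with a separable objective \cite{GM,Boyd}. Its direct extension to more blocks is often faster in practice than the modified methods that come with a guarantee \cite{STY}. Chen, He, Ye and Yuan \cite{CHYY} showed that the extension can diverge. Xu and Wang \cite{XW} recently gave a counterexample whose third block is the identity, and showed that no problem independent range of dual stepsizes works even in that class. All these instances are constructed for the purpose.

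On the positive side, Hong and Luo \cite{HL} proved convergence for any number of blocks under an error bound and a sufficiently small dual stepsize. Hong, Chang, Wang, Razaviyayn, Ma and Luo \cite{BSUMM} introduced the BSUM-M, which extends this approach to coupled objectives, upper-bound subproblems and random block selection. The admissible constant stepsize in these theorems depends on an unknown error bound constant. Randomized methods with explicit parameters are analyzed in \cite{GXZ}.

The closest earlier work is by Sun, Luo and Ye \cite{SLY}. They proved that the randomly permuted ADMM converges in expectation on \eqref{eq:LS}. They also observed numerically that the cyclic method diverges for many random data distributions, and noted that this is easy to miss with Gaussian data. We know of no proof that the cyclic method diverges with high probability on any standard random model.

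The contribution of this paper is a sharp average-case theory for Gaussian data, the case that looked benign in those experiments. Let $\gamma$ be the ratio of the dual stepsize to the penalty. Each instance has a critical value $\gamma^*$: the solution is stable for $\gamma<\gamma^*$ and unstable for $\gamma>\gamma^*$. For both \eqref{eq:LS} and \eqref{eq:LP} we prove that
\[
\Pb\bigl(m^{1/3}\gamma^*>t\bigr)\longrightarrow\exp\bigl(-C_*t^{3/2}\bigr)
\]
and we compute $C_*$ (Theorems \ref{thm:main} and \ref{thm:LP}). In particular no dimension independent stepsize works on more than a vanishing fraction of the instances.

The instability is caused by two small singular values of the basis that nearly coincide. The asymmetry of the Gauss--Seidel sweep turns them into a complex pair of eigenvalues, and the dual update amplifies the resulting rotation. The same mechanism appears in mechanics as destabilization by circulatory forces \cite{Merkin}, and in the theory of weakly asymmetric random matrices \cite{Efetov}. Poisson limits for the smallest eigenvalue gaps are due to Ben Arous and Bourgade \cite{BB} for unitary ensembles and to Feng, Tian and Wei \cite{FTW} for the Gaussian orthogonal ensemble. We need such a limit for small singular values, and derive it from the classical formulas of \cite{deBruijn,AFNM}.

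\subsection{The Algorithm}

For \eqref{eq:LS} and \eqref{eq:LP} the augmented Lagrangian is
\[
\mathcal L(x;y)=c^Tx+\langle y,q-Ex\rangle+\frac\rho2\|q-Ex\|^2 ,
\]
with $c=0$ and $X_k=\R^{n_k}$ in the first case, and $X_k=\R^{n_k}_+$ in the second.

\begin{center}
\fbox{\begin{minipage}{6in}
\smallskip
\centerline{\bf Cyclic BSUM-M with Quadratic Upper Bounds}
\smallskip
Choose $\rho>0$, $\gamma>0$ and $(x^0,y^0)$. For $r=0,1,\dots$, set
\[
y^{r+1}=y^r+\gamma\rho\,(q-Ex^r),
\]
and then, for $k=1,\dots,K$, let $x_k^{r+1}$ minimize over $x_k\in X_k$ the function
\[
\mathcal L(x_1^{r+1},\dots,x_{k-1}^{r+1},x_k,x_{k+1}^r,\dots,x_K^r;y^{r+1})
+\frac\rho2\,\|x_k-x_k^r\|^2_{\tau I-(1-\theta)E_k^TE_k}.
\]
\end{minipage}}
\end{center}

The choice $(\theta,\tau)=(1,0)$ gives the direct extension of the ADMM, whose standard stepsize is $\gamma=1$. The choice $\theta=1$, $\tau>0$ gives its proximal version, and $\theta=0$ gives its linearized version.

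\section{Stability Analysis for Linear Systems}\label{sec:LS}

\subsection{Main Assumptions}

All limits are taken as $m\to\infty$. The number of variables $n\ge m$, the number of blocks and the block sizes may depend on $m$. So may $\rho$, $\gamma$ and the starting point. All of these are deterministic.

\medskip\noindent{\bf Assumption A.}
\begin{itemize}
\item[(a)] There is a constant $\bar p<1$ with $n_k\le\bar p\,m$ for all $k$. The fractions $p_k=n_k/n$ satisfy $\sum_kp_k^2\to S_2$ and $\sum_kp_k^3\to S_3$, where
\[
\kappa:=\tfrac13(1-3S_2+2S_3)>0 .
\]
\item[(b)] The parameters $\theta\in[0,1]$ and $\tau\ge0$ are fixed, and either $\theta=1$ or $\tau>(1-\theta)(1+\sqrt{\bar p})^2$.
\end{itemize}

\noindent{\bf Assumption B.} The entries of $E$ are $N(0,1/m)$, the entries of $q$ and (for \eqref{eq:LP}) of $c$ are $N(0,1)$, and all are independent.

\medskip
We define
\begin{equation}\label{eq:constants}
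a:=2\tau+(2\theta-1)(1-S_2),\qquad
C_*:=\frac{16\,\kappa^{5/2}}{45\,\pi^{3/2}\,a^{7/2}} .
\end{equation}
Assumption A gives $a\ge1-S_2>0$.

\begin{remark}
The number $\kappa$ is the limit of $2\sum_{i<j<k}p_ip_jp_k$. Thus $\kappa>0$ says that no two blocks contain almost all the variables. For $K$ equal blocks, $\kappa=(K-1)(K-2)/(3K^2)$, which is positive exactly when $K\ge3$. For scalar blocks, $\kappa=1/3$.
\end{remark}

\begin{remark}
Assumption A(b) makes the proximal term positive semidefinite with probability tending to one. Each subproblem then minimizes an upper bound of $\mathcal L$, as the BSUM-M requires.
\end{remark}

\subsection{Preliminaries}

Let $B$ be a nonsingular $m\times m$ matrix whose columns are divided into blocks. In this section $n=m$ and $B=E$. Write
\[
G=B^TB=T+G_0+T^T,\qquad H=\theta G_0+\tau I+T,
\]
where $G_0$ is block diagonal and $T$ is strictly block lower triangular. The matrix $H$ is nonsingular. By the optimality conditions of the subproblems, the errors $\tilde x=x-x^*$ and $\tilde y=(y-y^*)/\rho$ obey
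\begin{equation}\label{eq:recursion}
\tilde y^{r+1}=\tilde y^r-\gamma B\tilde x^r,\qquad
H(\tilde x^{r+1}-\tilde x^r)=B^T\tilde y^{r+1}-G\tilde x^r .
\end{equation}
Let $M$ be the $2m\times2m$ matrix of this recursion. It does not depend on $\rho$. Put
\[
A:=2H-G=N+(T-T^T),\qquad N:=(2\theta-1)G_0+2\tau I,
\]
and define the \emph{critical stepsize}
\begin{equation}\label{eq:gammastar}
\gamma^*(B):=\min\bigl\{\phi(\nu):\ \nu\mbox{ is an eigenvalue of }G^{-1}A\bigr\},
\qquad \phi(\nu):=\frac{2\re\nu}{1+(\im\nu)^2}.
\end{equation}
The first lemma justifies this name. A similar reduction, for the expected iteration matrix, is used in \cite{SLY}.

\begin{lemma}\label{lm:stability}
The spectral radius of $M$ is less than one if $\gamma<\gamma^*(B)$, and greater than one if $\gamma>\gamma^*(B)$.
\end{lemma}

\begin{proof}
Block elimination gives
\begin{equation}\label{eq:charpoly}
\det H\cdot\det(zI-M)=\det\bigl[(z-1)^2H+((1+\gamma)z-1)G\bigr].
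\end{equation}
Since $H=(A+G)/2$, the eigenvalues of $M$ are the roots of
\begin{equation}\label{eq:quadratic}
\tfrac12(\nu+1)(z-1)^2+(1+\gamma)z-1=0,
\end{equation}
where $\nu$ runs over the eigenvalues of $G^{-1}A$. Here $\nu\ne-1$ and $z\ne1$. In the variable $\zeta=(z+1)/(z-1)$ the equation reads $\gamma\zeta^2+2\zeta+2\nu-\gamma=0$. Hence
\begin{equation}\label{eq:roots}
\gamma\zeta=-1\pm\sqrt{1+\gamma^2-2\gamma\nu},\qquad
|z|^2=1+\frac{4\re\zeta}{|\zeta-1|^2}.
\end{equation}
For a complex number $v$, the quantities $|\re\sqrt v|-1$ and $\re v+(\im v)^2/4-1$ have the same sign. For $v=1+\gamma^2-2\gamma\nu$ the second one equals $\gamma(1+(\im\nu)^2)(\gamma-\phi(\nu))$.
\end{proof}

Below, $C$ and $c_0,c_1$ denote positive constants that do not depend on $m$. We use three standard facts.
\begin{itemize}
\item[(F1)] An $m\times l$ matrix with independent $N(0,1/m)$ entries, $l\le m$, has all singular values within $\sqrt{l/m}+x$ of $1$ with probability at least $1-2e^{-mx^2/2}$ \cite[Theorem II.13]{DS}. Hence $\|G\|\le5$ and $N\succeq G_0\succeq c_0I$ with probability $1-o(1)$.
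\item[(F2)] We can write $G=V\Lambda V^T$, where $\Lambda=\diag(\lambda_1<\dots<\lambda_m)$ and $V=(v_1,\dots,v_m)$ is Haar distributed on $O(m)$ and independent of $\Lambda$. The numbers $x_j=m\lambda_j$ have joint density proportional to
\begin{equation}\label{eq:density}
\prod_{i<j}(x_j-x_i)\prod_jx_j^{-1/2}e^{-x_j/2}.
\end{equation}
The empirical law of the $\lambda_j$ tends to the Marchenko--Pastur law \cite{Forrester}. We use the rescaled singular values
\[
\xi_j:=m\sqrt{\lambda_j},
\]
whose typical spacing is of order one. The smallest satisfies $\Pb(\xi_1\ge\eta)\to e^{-\eta-\eta^2/2}$ \cite{Edelman}.
\item[(F3)] A function on a connected component of $O(m)$ that is $L$-Lipschitz in the Frobenius norm deviates from its mean by more than $x$ with probability at most $2e^{-c_1mx^2/L^2}$ \cite[Theorem 5.17]{Meckes}.
\end{itemize}

\subsection{Nearly Equal Singular Values}

We first compute signed correlation functions of the $\xi_j$. They are simpler than the usual correlation functions, and they suffice for counting small gaps.

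\begin{lemma}\label{lm:pfaffian}
There is a smooth antisymmetric kernel $\cD=\cD_m$ on $(0,\infty)^2$ with the following properties.
\begin{enumerate}
\item For $2r\le m$ and every bounded measurable function $\Psi$,
\begin{equation}\label{eq:pf}
\Ex\sum_{i_1<\dots<i_{2r}}(-1)^{i_1+\dots+i_{2r}-r}\,\Psi(\xi_{i_1},\dots,\xi_{i_{2r}})
=\int_{t_1<\dots<t_{2r}}\Psi(t)\Pf[\cD(t_i,t_j)]\,dt .
\end{equation}
\item For fixed $\eta>0$, the kernel and its partial derivatives of order at most two are bounded by $C_\eta(1+|\xi-\xi'|)^{-1/2}$ on $[\eta,m]^2$.
\item If $\xi\to\infty$, $\xi/m\to0$ and $\xi'-\xi\to0$, then $\cD(\xi,\xi')/(\xi'-\xi)\to4/(3\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin in the variable $x=\xi^2/m$. Let $L_l$ be the Laguerre polynomials, which are orthonormal for the weight $e^{-x}$. Put $\psi_l(x)=x^{-1/2}e^{-x/2}L_l(x)$ and $\psi=(\psi_0,\dots,\psi_{m-1})^T$. The density \eqref{eq:density} is proportional to $\psi(x_1)\wedge\dots\wedge\psi(x_m)$. The sign in \eqref{eq:pf} is the one produced by moving the factors $i_1,\dots,i_{2r}$ to the front.

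Suppose $m$ is even, and let
\[
\beta_{ll'}=\iint\sgn(y-x)\,\psi_l(x)\psi_{l'}(y)\,dx\,dy,
\]
which we also regard as a two-form. De Bruijn's formula \cite{deBruijn} says that the ordered integral of $2i$ wedge factors $\psi$ equals $\beta^{\wedge i}/i!$. After integrating out the remaining $m-2r$ points, the left side of \eqref{eq:pf} therefore has density
\[
\frac{[\psi(t_1)\wedge\dots\wedge\psi(t_{2r})\wedge e^\beta]_{\rm top}}{[e^\beta]_{\rm top}}
=\Pf\bigl[\psi(t_j)^T\beta^{-1}\psi(t_i)\bigr]_{i,j}.
\]
The equality is Wick's formula, and can be checked in a basis in which $\beta$ is block diagonal. For odd $m$ the same computation applies after bordering $\beta$ by the vector $\int\psi$ and appending a zero coordinate to $\psi$.

To invert $\beta$ we use, as in \cite{AFNM}, the identity
\[
2\bigl(x^{1/2}e^{-x/2}L_l\bigr)'=(l+1)\psi_{l+1}-l\psi_{l-1}.
\]
Let $J$ be the antisymmetric tridiagonal $m\times m$ matrix with $J_{l,l+1}=l+1$. The identity gives $(J\beta)_{ll'}=4\delta_{ll'}$ and $(J\int\psi)_l=0$ for $l\le m-2$. For either parity of $m$, the leading $m\times m$ block of the inverse thus agrees with $J/4$ in all rows but the last. By antisymmetry it equals $J/4$. Since $l(L_l-L_{l-1})=xL_l'$, the kernel in the variable $x$ is
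\[
\tfrac14\psi(y)^TJ\psi(x)=\tfrac14(xy)^{-1/2}e^{-(x+y)/2}\,(x\partial_x-y\partial_y)\sum_{l<m}L_l(x)L_l(y).
\]
We now change variables and apply the Christoffel--Darboux formula. This proves part (1) with
\begin{equation}\label{eq:kernel}
\cD=\frac12\Bigl(\xi\partial_\xi-\xi'\partial_{\xi'}+\frac{\xi^2-\xi'^2}m\Bigr)\cK,\qquad
\cK(\xi,\xi')=\frac{h(\xi)g(\xi')-g(\xi)h(\xi')}{\xi'^2-\xi^2},
\end{equation}
where $g(\xi)=e^{-\xi^2/2m}L_m(\xi^2/m)$ and $h=\frac12(\xi g'+\xi^2g/m)$.

By Laguerre's equation, $f=\sqrt\xi\,g$ satisfies
\[
f''+Uf=0,\qquad U=4+\frac2m-\frac{\xi^2}{m^2}+\frac1{4\xi^2}.
\]
On $(0,m]$ the function $U$ is decreasing and at least $3$. The energy $f'^2+Uf^2$ has derivative $U'f^2\le0$. Also $g(\xi)\to J_0(2\xi)$ locally uniformly with all derivatives, where $J_0$ is the Bessel function \cite[Theorem 8.1.3]{Szego}. Hence every derivative of $f$ is bounded on $[\eta,m]$, uniformly in $m$.

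The numerator of $\cK$ vanishes on the diagonal, and it and its derivatives are $O((\xi+\xi')/\sqrt{\xi\xi'})$. So $\cK$ and its derivatives are $O((\xi\xi')^{-1/2}(1+|\xi-\xi'|)^{-1})$. Part (2) follows from \eqref{eq:kernel} and the bound $(\xi+\xi')/\sqrt{\xi\xi'}\le C_\eta(1+|\xi-\xi'|)^{1/2}$.

For part (3), recall that $\sqrt\xi J_0(2\xi)=\pi^{-1/2}\cos(2\xi-\pi/4)+o(1)$ as $\xi\to\infty$, together with its derivative. The energy changes by $O(\xi_0^{-2}+\xi^2/m^2)$ on $[\xi_0,\xi]$. Letting $m\to\infty$ and then $\xi_0\to\infty$ shows that the energy at $\xi$ tends to $4/\pi$. On a unit neighborhood of $\xi$, the function $f$ is therefore a sinusoid of frequency $2$ and amplitude $\pi^{-1/2}$, up to $o(1)$ in every derivative. With $v=\xi'-\xi$ this gives
\[
\xi\,\cK=\frac{\sin2v}{2\pi v}+o(1),\qquad
\cD=-\frac1{2\pi}\Bigl(\frac{\sin2v}v\Bigr)'+o(1),
\]
again with derivatives. The slope of the last expression at $v=0$ is $4/(3\pi)$.
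\end{proof}

We describe the $j$th gap by its rescaled position and relative size,
\[
s_j:=m^{-1/3}\xi_j,\qquad u_j:=\sqrt m\,\frac{\xi_{j+1}-\xi_j}{\xi_j}.
\]

\begin{lemma}\label{lm:gaps}
Fix $\eta,\varepsilon\in(0,0.01)$.
\begin{enumerate}
\item For $1\le X\le m/2$ and $h\le1/2$, the expected number of $j$ with $\eta\le\xi_j\le X$ and $\xi_{j+1}-\xi_j\le h$ is at most $C_\eta Xh^2$.
\item Outside an event of probability $o(1)$, the inequality $\xi_1\ge\eta$ implies that
\begin{align}
&\mbox{every unit interval in $[0,m]$ contains at most $m^\varepsilon$ of the $\xi_j$},\label{eq:count}\\
&\xi_{j+2}-\xi_j>m^{-1/7}\quad\mbox{whenever }\xi_j\le m^{0.34}.\label{eq:triple}
\end{align}
\item The points $(s_j,u_j)$ converge in law to a Poisson process on $(0,\infty)\times[0,\infty)$ with intensity $\frac4{3\pi}s^2u\,ds\,du$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the Pfaffian of \eqref{eq:pf}, subtract row and column $2i-1$ from row and column $2i$, and factor out $t_{2i}-t_{2i-1}$. Then
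\begin{equation}\label{eq:divided}
\Pf[\cD(t_i,t_j)]=\Pf[\widetilde\cD]\,\prod_{i=1}^r(t_{2i}-t_{2i-1}),
\end{equation}
where the entries of $\widetilde\cD$ are values and divided differences of $\cD$. By Lemma \ref{lm:pfaffian}(2) they are bounded when all $t_i\in[\eta,m]$.

Take disjoint intervals $I\subset[\eta,m]$. Let $N_I$ be the number of points in $I$, and put $Y=\sum_I\lfloor N_I/2\rfloor$. Let $\Psi$ be the indicator that, for each $i$, the points $t_{2i-1}$ and $t_{2i}$ lie in a common interval. The even part of $\prod_{i=1}^l(1+(-1)^iz)$ is $(1-z^2)^{\lfloor l/2\rfloor}$. Hence the signed sum in \eqref{eq:pf} equals $\binom Yr$, and \eqref{eq:divided} gives
\begin{equation}\label{eq:moments}
\Ex\binom Yr\le C_{r,\eta}\Bigl(\sum_I|I|^3\Bigr)^r .
\end{equation}

Any interval of length $h$ lies in a cell of one of two shifted grids of mesh $2h$. A cell contains at most $2\lfloor N_I/2\rfloor$ consecutive pairs. So part (1) is the case $r=1$ of \eqref{eq:moments}. The bound \eqref{eq:count} follows from \eqref{eq:moments} for a single cell with $r>2/\varepsilon$, Markov's inequality and a union bound.

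To prove \eqref{eq:triple}, let $X=m^{0.34}$, $h=m^{-1/7}$, $h_1=m^{-0.07}$ and $\ell=m^{0.05}$. By \eqref{eq:moments} with $r=2$ for single cells, the probability that four points of $[\eta,X+1]$ lie in an interval of length $h_1$ is $O(Xh_1^5)=o(1)$. It remains to bound $\sum_j\Pb(F_j)$, where $F_j$ is the following event: $\xi_1\ge\eta$, \eqref{eq:count} holds, $\xi_j\le X$, $\xi_{j+2}-\xi_j\le h$, and all other points are at distance at least $h_1/2$ from these three.

Dilate $x_j,x_{j+1},x_{j+2}$ about their mean by the factor $\ell$. This linear map has Jacobian $\ell^2$. On $F_j$ it preserves the order of the points, since $\ell h=o(h_1)$. In \eqref{eq:density} it multiplies the product of the three mutual distances by $\ell^3$, leaves $\sum_ix_i$ unchanged, and changes $\prod_ix_i^{-1/2}$ by a factor $1+o(1)$. The three displacements sum to zero, so the logarithm of the remaining factors changes by
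\[
O\Bigl(\sum_{i\notin\{j,j+1,j+2\}}\frac{\ell^2h^2}{(\xi_i-\xi_j)^2}\Bigr)
=O\bigl(m^\varepsilon\ell^2h^2h_1^{-2}\bigr)=o(1).
\]
Therefore $\Pb(F_j)\le2\ell^{-5}\,\Pb(\eta/2\le\xi_j\le X,\ \xi_{j+1}-\xi_j\le2\ell h)$. By part (1), $\sum_j\Pb(F_j)=O(\ell^{-3}Xh^2)=o(1)$.

For part (3), let $\mathcal U$ be a finite union of rectangles in $[\delta,L]\times[0,L]$, where $\delta>0$. Let $Z$ be the number of points $(s_j,u_j)$ in $\mathcal U$, and let $\mu$ be the integral of the stated intensity over $\mathcal U$. Apply \eqref{eq:pf} to the indicator that every pair $(t_{2i-1},t_{2i})$, rescaled like $(\xi_j,\xi_{j+1})$, lies in $\mathcal U$.

For pairs with distinct values of $s$, the off-diagonal $2\times2$ blocks of $\widetilde\cD$ tend to zero by Lemma \ref{lm:pfaffian}(2). Then $\Pf[\widetilde\cD]\to(4/3\pi)^r$ by Lemma \ref{lm:pfaffian}(3). Also $(t'-t)\,dt\,dt'=s^2u\,ds\,du$. By dominated convergence the right side of \eqref{eq:pf} tends to $\mu^r/r!$.

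The pairs involved have gaps at most $L^2m^{-1/6}$. So the signed sum on the left equals $\binom Zr$ whenever \eqref{eq:triple} holds. That event has probability $1-o(1)$, since $\eta$ is arbitrary. Both the signed sum and $\binom Zr$ are bounded in absolute value by $C(Y_1+Y_2)^{2r}$, where $Y_1,Y_2$ are the counts for two grids of mesh $2L^2m^{-1/6}$ on $[1,2Lm^{1/3}]$. By \eqref{eq:moments} both are bounded in mean square. Hence $\Ex\binom Zr\to\mu^r/r!$ for every $r$. It follows that $\Ex Z\to\mu$ and $\Pb(Z=0)\to e^{-\mu}$ for every such $\mathcal U$, which is Kallenberg's criterion for convergence to the Poisson process \cite{Kallenberg}.
\end{proof}

\subsection{The Critical Dual Stepsize}

We next describe $A$ in the basis of singular vectors. Let $\Pi_k$ be the coordinate projection onto block $k$. Then $A=2\tau I+\cT(G)$, where
\[
\cT(X)=\sum_{k,l}\mu_{kl}\,\Pi_kX\Pi_l,\qquad
\mu_{kk}=2\theta-1,\qquad\mu_{kl}=\sgn(k-l)\ \ (k\ne l).
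\]
Clearly $\|\cT(X)\|_F\le\|X\|_F$. Repeated halving splits a block triangle into $\lceil\log_2K\rceil$ pieces of norm at most $\|X\|$, so also $\|\cT(X)\|\le C\|X\|\log m$.

Changing the signs of columns of $V$ leaves $G$ unchanged, so $\Ex[V^TAV\mid\Lambda]$ is diagonal. Let $d_m=\Ex\sum_k\|\Pi_kv_1\|^4=(m\sum_kp_k^2+2)/(m+2)$. By symmetry $\Ex\sum_k(v_i^T\Pi_kv_j)^2=(1-d_m)/(m-1)$ for $i\ne j$. It follows that
\begin{equation}\label{eq:W}
V^TAV=\hat aI+b\Lambda+W,\qquad\Ex[W\mid\Lambda]=0,
\end{equation}
where
\[
\hat a=2\tau+(2\theta-1)\frac{1-d_m}{m-1}\tr\Lambda,\qquad
b=(2\theta-1)\Bigl(d_m-\frac{1-d_m}{m-1}\Bigr).
\]
Here $|b|\le1$, and $\hat a\to a$ in probability. Let $W^{[j]}$ be the principal submatrix of $W$ on $\{j,j+1\}$. Write the traceless part of $\sqrt m\,W^{[j]}$ as
\[
\begin{pmatrix}g_j'&g_j''+w_j\\ g_j''-w_j&-g_j'\end{pmatrix}.
\]
We call $\mathsf m_j=(g_j',g_j'',w_j)$ the \emph{mark} of the pair $\{j,j+1\}$, and we call the pair \emph{low} if $\xi_{j+1}\le m^{0.35}$.

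\begin{lemma}\label{lm:marks}
Condition on $\Lambda$, and suppose that $\|\Lambda\|\le5$.
\begin{enumerate}
\item Fix $\varepsilon>0$. With probability $1-o(1)$, uniformly in $\Lambda$, all intervals of indices $I,I'$ satisfy
\begin{equation}\label{eq:blocks}
\|W_{I,I'}\|\le m^{\varepsilon-1/2}\sqrt{|I|+|I'|}.
\end{equation}
\item Every low pair satisfies $\Pb(|\mathsf m_j|>x)\le Ce^{-c_1x^2}$.
\item Every sequence of values of $m$ has a subsequence with the following property. If the empirical law of $\Lambda$ tends to the Marchenko--Pastur law, then the marks of any fixed number of disjoint low pairs converge jointly to independent copies of a vector $(g',g'',w)$. Its law does not depend on $\Lambda$ or on the pairs. The vector $(g',g'')$ is a centered isotropic Gaussian, and $w\sim N(0,\kappa)$ is independent of it.
\end{enumerate}
\end{lemma}

\begin{proof}
For unit vectors $e,e'$, the two bounds on $\cT$ show that $V\mapsto e^TWe'$ is $C\log m$-Lipschitz. Its mean is zero on each component of $O(m)$, as one sees by changing the signs of two columns at a time. Part (1) follows from (F3) and a union bound over the pairs of intervals and over $\frac14$-nets with at most $9^{|I|+|I'|}$ pairs of vectors.

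Now fix $r$ disjoint low pairs. Let $V_0$ consist of the corresponding $2r$ columns of $V$, renumbered $v_1,\dots,v_{2r}$. Let $P=I-V_0V_0^T$ and $G^\circ=PGP$. Since $\|G-G^\circ\|_F=O(m^{-1.3})$, the marks can be read, up to a deterministic $o(1)$, from the matrix
\[
W^\circ=V_0^T\cT(G^\circ)V_0,\qquad
W^\circ_{ij}=\langle G^\circ,\Omega^{ij}\rangle,\qquad
\Omega^{ij}=\cT(v_iv_j^T).
\]
Note that $\|\Omega^{ij}\|_F\le1$. The law of $W^\circ$ is invariant under conjugation by $O(2r)$. Given $V_0$, the matrix $G^\circ$ is a Haar rotation, within the range of $P$, of the diagonal matrix $\Lambda'$ of the other eigenvalues. Let $\bar\lambda$ be their average and let $C_k=V_0^T\Pi_kV_0$. Then
\begin{equation}\label{eq:condmean}
\Ex[W^\circ\mid V_0]=\bar\lambda\Bigl((2\theta-1)I-\sum_{k,l}\mu_{kl}C_kC_l\Bigr).
\end{equation}
Each entry of $W^\circ$ is $10$-Lipschitz in the Haar rotation. The $(i,j)$ entry of the sum in \eqref{eq:condmean} is $\langle V_0V_0^T,\Omega^{ij}\rangle$, which is $O(1)$-Lipschitz in $V_0$. Since $\Ex W^\circ$ is a multiple of the identity, two applications of (F3) prove part (2).

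We prove part (3) in four steps.

\emph{Step 1: the conditional mean.} Write $V_0=\Gamma(\Gamma^T\Gamma)^{-1/2}$, where $\Gamma$ has independent $N(0,1/m)$ entries. With $\widetilde\Delta_k=\Gamma^T\Pi_k\Gamma-p_kI$ we have
\[
\Delta_k:=C_k-p_kI=(\Gamma^T\Gamma)^{-1/2}\Bigl(\widetilde\Delta_k-p_k\sum_l\widetilde\Delta_l\Bigr)(\Gamma^T\Gamma)^{-1/2}.
\]
The $\widetilde\Delta_k$ are built from $m$ independent centered terms of size $1/m$, one for each row of $\Gamma$. A second moment computation gives $\sum_{k,l}\mu_{kl}\Delta_k\Delta_l=O_P(1/m)$. Since $\mu_{kl}+\mu_{lk}=0$ for $k\ne l$,
\[
\sum_{k,l}\mu_{kl}C_kC_l=(2\theta-1)\sum_k\bigl(p_k^2I+2p_k\Delta_k\bigr)+O_P(1/m).
\]
The matrix $\sqrt m\sum_kp_k\Delta_k$ is symmetric. By Lindeberg's theorem it converges to a centered Gaussian matrix.

\emph{Step 2: the fluctuation given $V_0$.} Let $\widehat E$ be an independent copy of $E$. The matrix $P\widehat E^T\widehat EP$ is also a Haar rotation of its ordered spectrum $\widehat\Lambda$ within the range of $P$. Couple it with $G^\circ$ by using the same rotation. The two spectra are bounded with high probability and have the same limit law, so $\|\Lambda'-\widehat\Lambda\|_F^2=o_P(m)$.

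The traceless symmetric matrices form an irreducible representation of the orthogonal group, of dimension about $m^2/2$. By Schur's lemma, the inner product of $\Omega^{ij}$ with a Haar rotation of $\Lambda'-\widehat\Lambda$ has variance $O(\|\Lambda'-\widehat\Lambda\|_F^2/m^2)$. Hence
\begin{equation}\label{eq:rows}
\sqrt m\,\bigl(W^\circ_{ij}-\Ex[W^\circ_{ij}\mid V_0]\bigr)
=\sqrt m\,\langle\widehat E^T\widehat E,\Omega_0^{ij}\rangle+o_P(1),
\qquad
\Omega_0^{ij}=P\Omega^{ij}P-\frac{\tr(P\Omega^{ij})}{m-2r}P .
\end{equation}
Given $V_0$, the main term is a normalized sum over the rows of $\widehat E$ of independent centered quadratic forms with bounded fourth moments. Their covariances are $\langle\Omega_0^{ij}+(\Omega_0^{ij})^T,\Omega_0^{i'j'}\rangle$. These are $O(1)$-Lipschitz in $V_0$, so along a subsequence they converge in probability to constants. Thus \eqref{eq:rows} has a Gaussian limit that is independent of the limit in Step 1.

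\emph{Step 3: independence.} Up to a multiple of the identity, $\sqrt m\,W^\circ$ converges along subsequences to a centered Gaussian matrix that is invariant under conjugation by $O(2r)$. The scalar, traceless symmetric and antisymmetric matrices are inequivalent irreducible representations. So the three components of the limit are independent and isotropic. This gives the stated structure. The law of one mark is determined by the case $r=1$, and its covariance does not involve $\Lambda$ because $\bar\lambda\to1$. Hence one subsequence serves for all $r$, all $\Lambda$ and all choices of pairs.

\emph{Step 4: the variance of $w$.} Take $r=1$. The term in Step 1 is symmetric and does not contribute. With $\Omega=\sum_{k,l}\sgn(k-l)\Pi_kv_1v_2^T\Pi_l$, the variance is the limit of
\[
\|P\Omega P\|_F^2+\tr\bigl((P\Omega P)^2\bigr).
\]
We have $\sum_k\|\Delta_k\|^2=o_P(1)$, and the partial sums of the $\Delta_k$ are uniformly $o_P(1)$ by Kolmogorov's inequality. Put $f_k=\sum_l\sgn(k-l)p_l$. Up to $o_P(1)$,
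\[
\|\Omega\|_F^2=1-S_2,\qquad
\|\Omega v_2\|^2=\|\Omega^Tv_1\|^2=\sum_kp_kf_k^2,
\]
while $\Omega v_1$, $\Omega^Tv_2$, $V_0^T\Omega V_0$ and $\tr\Omega^2=\sum_k(v_1^T\Pi_kv_2)^2$ are $o_P(1)$.

For three numbers that are not all equal, the sum of $\sgn(k-l)\sgn(k-l')$ over the three choices of $k$ is $1$. Hence $\sum_kp_kf_k^2=(1-\sum_kp_k^3)/3$. The variance is therefore $1-S_2-\frac23(1-S_3)=\kappa$.
\end{proof}

The next lemma shows that every eigenvalue that matters comes from a $2\times2$ problem. Fix $\eta>0$ and a sufficiently small absolute constant $\varepsilon>0$. Let $\cG$ be the event on which
\[
\|G\|\le5,\qquad N\succeq c_0I,\qquad \xi_1\ge\eta,\qquad |\hat a-a|\le\delta_m,
\]
and \eqref{eq:count}, \eqref{eq:triple} and \eqref{eq:blocks} hold. If $\delta_m\to0$ slowly enough, then $\Pb(\cG)\ge\Pb(\xi_1\ge\eta)-o(1)$.

Call the pair $\{j,j+1\}$ \emph{close} if $s_j,u_j\le m^{0.001}$. Say that an eigenvalue $\nu$ of $G^{-1}A$ \emph{belongs} to this pair if
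\begin{equation}\label{eq:belongs}
\nu=b+\frac{\hat a}{\lambda_j}\Bigl(1+\frac\chi{\sqrt m}\Bigr)\quad\mbox{for some complex $\chi$ with }|\chi|\le m^{0.002}.
\end{equation}
Finally put $Q_j=w_j^2-(\hat au_j+g_j')^2-(g_j'')^2$ and $Q_j^+=\max\{Q_j,0\}$.

\begin{lemma}\label{lm:reduction}
Fix $t>0$. For large $m$ the following hold on $\cG$.
\begin{enumerate}
\item Every eigenvalue with $\phi(\nu)\le tm^{-1/3}$ is nonreal and belongs to a close pair.
\item Exactly two eigenvalues, counted with multiplicity, belong to each close pair. They satisfy $|\im\chi|=\hat a^{-1}\sqrt{Q_j^+}+O(m^{-0.005})$, and both are real if $Q_j\le-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $X\lesssim Y$ if $X\le m^{C\varepsilon}Y$ for large $m$, with an absolute constant $C$.

\emph{Step 1: a weighted bound.} Let $R$ be a nonnegative diagonal matrix whose nonzero entries form at most four monotone runs of consecutive indices. Split its support into intervals $I$ on which $R_{ii}\in(r_I/2,r_I]$, where $r_I=2^{-l}\|R\|$ and there are at most four intervals for each $l\ge0$. Then $\sum_Ir_I\le8\|R\|$. Also $\sum_Ir_I\sqrt{|I|}\le C\|R\|_F\log m$, because each term is at most $2\|R\|_F$ and the levels $l>\log_2m$ contribute $O(\|R\|)$. For two such matrices, \eqref{eq:blocks} gives
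\begin{equation}\label{eq:weighted}
\|RWR'\|\lesssim m^{-1/2}\bigl(\|R\|_F\|R'\|+\|R\|\,\|R'\|_F\bigr).
\end{equation}

\emph{Step 2: localization.} By \eqref{eq:W}, $\nu$ is an eigenvalue of $G^{-1}A$ exactly when $\omega=(\nu-b)/\hat a$ is an eigenvalue of $\Lambda^{-1}(I+W/\hat a)$. More generally, let $\omega\ne0$ be an eigenvalue of $\Lambda^{-1}(I+\sigma W/\hat a)$ for some $\sigma\in[0,1]$, and suppose that $\lambda_i\omega\ne1$ for all $i$. Define
\[
\xi=m|\omega|^{-1/2},\qquad R=\diag\bigl(|\lambda_i\omega-1|^{-1/2}\bigr).
\]
The matrix $\hat a(\omega\Lambda-I)-\sigma W$ is singular and $R(\omega\Lambda-I)R$ is unitary. Hence $\|RWR\|\ge\hat a$. The diagonal of $R$ is unimodal, and
\begin{equation}\label{eq:Rbounds}
R_{ii}^2\le\frac{\xi^2}{|\xi_i^2-\xi^2|},\qquad R_{ii}^2\le\frac{|\omega|}{|\im\omega|}.
\end{equation}
Suppose $\xi\le m/2$. We sum the first bound over $|\xi_i-\xi|>1$ using \eqref{eq:count}; the points beyond $m$ contribute $O(\xi^2/m)$. This gives $\|R\|_F^2\lesssim\|R\|^2+\xi$. Then \eqref{eq:weighted} yields $m\lesssim\|R\|^2(\|R\|^2+\xi)$, that is,
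\begin{equation}\label{eq:local}
\min_i|\lambda_i\omega-1|=\|R\|^{-2}\lesssim m^{-1/2}+\xi/m .
\end{equation}
So for every $\sigma\in[0,1]$, each eigenvalue with $\xi\le\sqrt m$ lies in one of the disks $\{|\lambda_i\omega-1|\le m^{C\varepsilon-1/2}\}$.

By \eqref{eq:triple}, a connected component of the union of these disks that meets the region $\xi\lesssim m^{1/3}$ consists of at most two disks. By continuity in $\sigma$, it contains as many eigenvalues as disks. The spectrum is symmetric about the real axis, so the eigenvalue in a component with one disk is real.

\emph{Step 3: proof of part (1).} Let $Ae=\nu Ge$ with $e\ne0$. The real and imaginary parts of $e^*Ae=\nu\,e^*Ge$ give
\[
\re\nu\ge c_0/5,\qquad|\im\nu|\le C(\log m)\re\nu .
\]
If $\phi(\nu)\le tm^{-1/3}$, then $(\im\nu)^2\ge m^{1/3}\re\nu/t\gtrsim m^{1/3}|\nu|$ for large $m$. Hence $\nu$ is nonreal, $|\nu|\gtrsim m^{1/3}$, and
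\[
1\ge\frac{|\im\omega|}{|\omega|}\gtrsim m^{1/6}|\omega|^{-1/2}=\xi\,m^{-5/6}.
\]
In particular $\xi\le m/2$. By \eqref{eq:Rbounds} and \eqref{eq:local}, $\xi m^{-5/6}\lesssim m^{-1/2}+\xi/m$. For small $\varepsilon$ this forces $\xi\lesssim m^{1/3}$. By Step 2, $\omega$ lies in a component made of two disks $j$ and $j+1$. Then $s_j,u_j,|\chi|\lesssim1$, which proves part (1).

\emph{Step 4: proof of part (2).} Let the pair be close, and let $\omega=(1+\chi/\sqrt m)/\lambda_j$ with $|\chi|\le m^{0.002}$. By \eqref{eq:triple}, all other points satisfy $|\xi_i-\xi|\ge m^{-1/7}/2$. Let $R'$ be $R$ with the entries $j$ and $j+1$ set to zero. By \eqref{eq:count} and \eqref{eq:Rbounds},
\[
\|R'\|_F^2\lesssim\xi m^{1/7}\le2m^{1/2-1/42+0.001}.
\]
Thus \eqref{eq:weighted} gives $\|R'WR'\|=o(1)$, and the block of $\hat a(\omega\Lambda-I)-W$ outside the pair is invertible.

Let $\Pi$ be the coordinate projection onto the pair. Eliminating the other coordinates changes the $2\times2$ block by a matrix that is analytic in $\chi$ and has norm at most
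\[
C\|\Pi WR'\|\,\|R'W\Pi\|\lesssim m^{-1}\|R'\|_F^2 .
\]
For small $\varepsilon$ this is $O(m^{-0.522})$. Also $\lambda_{j+1}/\lambda_j=(1+u_j/\sqrt m)^2$. Hence the Schur complement, multiplied by $\sqrt m/\hat a$, has determinant
\[
\det\Bigl(\chi I+\diag(0,2u_j)-\frac{\sqrt m}{\hat a}W^{[j]}\Bigr)+O(m^{-0.02}).
\]
The main term is a monic quadratic in $\chi$. Its roots are $\chi_0\pm\sqrt{-Q_j}/\hat a$ with $\chi_0$ real, and they have modulus $O(m^{0.001})$. Outside the two disks of radius $m^{-0.005}$ about these roots, its modulus is at least $m^{-0.01}$. By Rouch\'e's theorem the determinant has exactly two zeros, and they lie in these disks. If $Q_j\le-1$, the disks are disjoint and centered on the real axis. Each then contains one zero, which must be real.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm:main}
Let $n=m$, and let Assumptions A and B hold. Then for every $t>0$,
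\[
\lim_{m\to\infty}\Pb\bigl(m^{1/3}\gamma^*(E)>t\bigr)=\exp\bigl(-C_*t^{3/2}\bigr),
\]
where $C_*$ is given by \eqref{eq:constants}.
\end{theorem}

\begin{proof}
It suffices to prove the limit along the subsequences of Lemma \ref{lm:marks}(3). We work on $\cG$. Since $\lambda_j=s_j^2m^{-4/3}$, an eigenvalue of the form \eqref{eq:belongs} satisfies
\begin{equation}\label{eq:phi}
\frac{m^{-1/3}}{\phi(\nu)}=(1+o(1))\frac{a\,(\im\chi)^2}{2s_j^2}+o(1),
\end{equation}
uniformly over close pairs. Call a close pair \emph{unstable} if an eigenvalue with $\phi(\nu)\le tm^{-1/3}$ belongs to it. By Lemma \ref{lm:reduction}(1), $m^{1/3}\gamma^*>t$ exactly when no close pair is unstable.

We first confine the unstable pairs to a window $\cW=[\delta,L]\times[0,L]$. By Lemma \ref{lm:reduction}, an unstable pair has $Q_j>-1$. Together with \eqref{eq:phi} this gives
\[
\max\{s_j,u_j\}\le C(1+|\mathsf m_j|).
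\]
By Lemma \ref{lm:gaps}(1), the expected number of close pairs with $\xi_j\ge\eta$ and $s_j,u_j\le2^{l+1}L$ is $O((2^lL)^5)$. The expected number with $\xi_j\ge\eta$, $s_j\le\delta$ and $u_j\le L$ is $O(\delta^3L^2)$. Now condition on $\Lambda$ and apply Lemma \ref{lm:marks}(2). The probability that $\cG$ holds and some unstable pair has $(s_j,u_j)\notin\cW$ is at most
\begin{equation}\label{eq:tails}
C_\eta\Bigl(\delta^3L^2+\sum_{l\ge0}(2^lL)^5e^{-c_14^lL^2}\Bigr).
\end{equation}

By Lemma \ref{lm:gaps}(3) and Lemma \ref{lm:marks}(3), the marked points $(s_j,u_j,\mathsf m_j)$ with $(s_j,u_j)\in\cW$ converge to a Poisson process with independent marks. For these pairs, \eqref{eq:phi} equals $Q_j^+/(2as_j^2)+o_P(1)$. So in the limit a pair is unstable when
\begin{equation}\label{eq:region}
(au+g')^2+(g'')^2<w^2-2as^2/t ,
\end{equation}
and the boundary of this region has zero intensity. The probability that $\cW$ contains no point of the region tends to $e^{-\mathcal I(\cW)}$, where $\mathcal I(\cW)$ is the intensity of \eqref{eq:region} over $\cW$.

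It remains to compute the total intensity $\mathcal I$. Since $(g',g'')$ is isotropic, polar coordinates give, for real $y$,
\[
\int_0^\infty\Pb\bigl((au+g')^2+(g'')^2<y\bigr)\,u\,du
=\frac1{2\pi a^2}\int_{\R^2}\Pb\bigl(|v+(g',g'')|^2<y\bigr)\,dv=\frac{y^+}{2a^2}.
\]
This does not depend on the variance of $(g',g'')$, and hence not on the subsequence. Using $\Ex|w|^5=8\sqrt{2/\pi}\,\kappa^{5/2}$, we obtain
\[
\mathcal I=\frac2{3\pi a^2}\,\Ex\int_0^\infty s^2\Bigl(w^2-\frac{2as^2}t\Bigr)^+ds
=\frac4{45\pi a^2}\Bigl(\frac t{2a}\Bigr)^{3/2}\Ex|w|^5=C_*t^{3/2}.
\]
Finally let $\delta\to0$, then $L\to\infty$, and then $\eta\to0$. By \eqref{eq:tails} and (F2) the error terms vanish.
\end{proof}

\begin{corollary}\label{cor:LS}
Let Assumptions A and B hold, and apply the algorithm to \eqref{eq:LS}.
\begin{enumerate}
\item If $m^{1/3}\gamma\to0$, then with probability tending to one the iterates converge linearly from every starting point.
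\item If $m^{1/3}\gamma\to\infty$, then with probability tending to one the iterates grow exponentially.
\item If $\gamma>0$ is fixed and $\epsilon_m\to0$, then with probability tending to one the spectral radius of $M$ is at least $1+\epsilon_mm^{-7/6}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Lemma \ref{lm:stability} and Theorem \ref{thm:main}. In part (2) the same results give an eigenvalue $z$ of $M$ with $|z|>1$. Let $(\ell_x,\ell_y)$ be a left eigenvector. If $\ell_x=0$, then \eqref{eq:recursion} gives $E^T\ell_y=0$, which is impossible. Given $E$, the initial error $x^0-E^{-1}q$ has a density. So $\ell_x^T\tilde x^0+\ell_y^T\tilde y^0\ne0$ almost surely, and this number is multiplied by $z$ in each sweep.

For part (3), take $t$ large in the proof of Theorem \ref{thm:main}. With probability as close to one as we wish, there is an unstable pair in a fixed window $\cW$. Its eigenvalue has $|\nu|\le Cm^{4/3}$ and $|\im\nu|\ge c_1m^{5/6}$. Since $|\re\sqrt v|\ge|\im v|/(2|v|^{1/2})$, one root in \eqref{eq:roots} has $\re\zeta\ge m^{1/6}/C$ and $|\zeta-1|^2\le Cm^{4/3}$.
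\end{proof}

\begin{remark}
The growth in part (3) is fast on the time scale of the method. The smallest singular value produces a real eigenvalue $\nu\approx a/\lambda_1$ of order $m^2$. By \eqref{eq:quadratic}, the corresponding mode has $|z|^2=(\nu-1)/(\nu+1)$, so halving it takes of order $m^2$ sweeps. The unstable mode doubles within order $m^{7/6}$ sweeps.
\end{remark}

\begin{remark}
The constant $C_*$ does not depend on the order of the blocks. For fixed $K$, a union bound shows that all $K!$ cyclic orders diverge simultaneously with probability tending to one. For the direct extension of the ADMM, rescaling columns changes $G^{-1}A$ only by a similarity. In that case the results hold for any independent, rotation invariant, almost surely nonzero columns.
\end{remark}

\section{Linear Programming}\label{sec:LP}

We now turn to \eqref{eq:LP} with Gaussian data, conditioned on the event that it has an optimal solution. This is the Gaussian case of the sign-invariant model used in average-case studies of the simplex method \cite{AKS}. Almost surely, all $m\times m$ submatrices of $E$ are nonsingular, and no basic variable or nonbasic reduced cost vanishes. A solvable instance then has a unique optimal basis $\cB$ and a unique primal-dual solution $(x^*,y^*)$. We put $B=E_\cB$, with the blocks inherited from $E$.

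\subsection{The Iteration near the Optimal Basis}

As for two blocks \cite{Boley}, the iteration is linear near the solution.

\begin{lemma}\label{lm:identify}
If $x^r\to x^*$, then $y^r\to y^*$. Moreover, from some iteration on, $x^r$ is supported on $\cB$ and the errors $e^r=(x_\cB^r-x_\cB^*,(y^r-y^*)/\rho)$ satisfy $e^{r+1}=Me^r$. If $\gamma<\gamma^*(B)$, then the iterates converge linearly from all starting points near $(x^*,y^*)$.
\end{lemma}

\begin{proof}
If $x^r\to x^*$, the basic variables are eventually positive. Their optimality conditions give $c_\cB-B^Ty^r\to0$, so $y^r\to y^*$. The partial derivatives of the subproblems in the nonbasic variables then tend to the reduced costs, which are positive. So these variables eventually vanish, and the remaining conditions are \eqref{eq:recursion}.

The subproblems are strongly convex, so one iteration is a continuous map fixing $(x^*,y^*)$. By the same reasoning it sends all nearby points to points with support $\cB$. The last claim now follows from Lemma \ref{lm:stability}.
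\end{proof}

\subsection{Nonconvergence of the Algorithm}

Local instability does not by itself exclude convergence. The iteration is piecewise affine and not injective, so it could map an open set into the stable subspace of $M$. The next lemma rules this out for generic data.

\begin{lemma}\label{lm:generic}
Fix $\rho>0$, $\gamma\in(0,2]$ and $(x^0,y^0)$. The set of data $(E,q,c)$ for which \eqref{eq:LP} is solvable, $\gamma>\gamma^*(E_\cB)$ and $x^r\to x^*$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
There are countably many choices of the basis $\cB$, of an iteration $r_0$ after which $e^{r+1}=Me^r$, and of the supports of $x^1,\dots,x^{r_0}$. Fix one choice. Parametrize the data by
\[
q=Bx^*_\cB,\qquad c=E^Ty^*+d,\qquad d_\cB=0,
\]
and put $v=(x^*_\cB,y^*/\rho)\in\R^{2m}$. With the supports prescribed, each block update solves a linear system whose matrix is a principal submatrix of $\theta E_k^TE_k+\tau I$. Hence
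\[
e^{r_0}=F(E)\,v+h,
\]
where $h$ does not depend on $v$. The entries of $F(E)$ and of $M$ are rational in $E$, and their denominators are products of principal minors of the matrices $\theta E_k^TE_k+\tau I$.

If $\gamma>\gamma^*(B)$, then $M$ has a left eigenvector $\ell$ whose eigenvalue satisfies $|z|>1$. Convergence requires $\ell^Te^{r_0}=0$. If $\ell^TF(E)\ne0$, this confines $v$ to a proper affine subspace. By Fubini's theorem it is enough to prove that, for almost every $E$,
\begin{equation}\label{eq:rank}
\operatorname{rank}\,[\,M-zI,\ F(E)\,]=2m\quad\mbox{for every eigenvalue $z$ of $M$ with $|z|>1$.}
\end{equation}

\emph{Step 1: a point of full rank.} Choose a real matrix $E^\circ$ of rank $m-1$ in which every $m-1$ columns are independent. If $\tau>0$, scale it so that its norm is small. Since $n_k\le m-1$, all denominators are nonzero at $E^\circ$, and $N\succ0$ there. Let $x_\circ$ span $\ker B$ and let $y_\circ$ span $\ker B^T=\ker(E^\circ)^T$.

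By \eqref{eq:recursion}, the kernel of $M-I$ is spanned by $(x_\circ,0)$ and $(0,y_\circ)$. Its left kernel is spanned by $(H^Tx_\circ,0)$ and $(0,y_\circ)$. Since $x_\circ^THx_\circ=\frac12x_\circ^TNx_\circ>0$, the kernel and the range of $M-I$ are complementary. Moving $v$ along this kernel changes neither $q$ nor $c$, and hence does not change the iterates. So $F(E^\circ)=-I$ on the kernel. It follows that $[M-I,\ F(E^\circ)]$ has rank $2m$.

Take a maximal minor of $[M-zI,\ F(E)]$ that is nonzero at $(E^\circ,1)$, and clear its denominators. This gives a polynomial $g(E,z)$ with $g(E^\circ,1)\ne0$.

\emph{Step 2: the factors of the characteristic polynomial.} Let $\Phi(E,z)$ be the right side of \eqref{eq:charpoly}. Let $f$ be an irreducible factor of $\Phi$ over $\mathbb C$ that has positive degree in $z$. We claim that either $f(E^\circ,1)=0$, or $f$ is a constant multiple of $z$ or of $z-1+\gamma$.

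The polynomial $f(\cdot,1)$ divides $\Phi(\cdot,1)=\gamma^m(\det B)^2$, and the determinant is irreducible. So $f(E^\circ,1)=0$ unless $f(\cdot,1)$ is a nonzero constant.

If $\tau>0$, then $\Phi(0,z)=\tau^m(z-1)^{2m}$ has full degree in $z$. Hence $f(0,1)=0$, and $f(\cdot,1)$ is not a nonzero constant.

If $\tau=0$, then $\theta=1$ and $\Phi$ is homogeneous in $E$, so $f$ is homogeneous in $E$ as well. If $f(\cdot,1)$ is a nonzero constant, then $f$ does not depend on $E$. It therefore divides the value of $\Phi$ at $B=I$, which is $z^m(z-1+\gamma)^m$. This proves the claim.

\emph{Step 3: conclusion.} The roots $0$ and $1-\gamma$ have modulus at most one. Every other factor $f$ vanishes at $(E^\circ,1)$, so it does not divide $g$. The resultant of $f$ and $g$ with respect to $z$ is then a nonzero polynomial in $E$. Hence, for almost every real $E$, the polynomial $g(E,\cdot)$ is nonzero at each root of $\Phi(E,\cdot)$ with $|z|>1$. This proves \eqref{eq:rank}.
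\end{proof}

\begin{theorem}\label{thm:LP}
Let Assumptions A and B hold, and condition on the solvability of \eqref{eq:LP}.
\begin{enumerate}
\item For every $t>0$, $\ \Pb\bigl(m^{1/3}\gamma^*(E_\cB)>t\bigr)\to\exp(-C_*t^{3/2})$.
\item If $\gamma\le2$ and $m^{1/3}\gamma\to\infty$, and in particular if $\gamma\in(0,2]$ is fixed, then
\[
\Pb\bigl(x^r\mbox{ converges to the optimal solution}\bigr)\longrightarrow0
\]
for every choice of the penalty and of the starting point.
\item If $m^{1/3}\gamma\to0$, then with probability tending to one the iterates converge linearly from all starting points near $(x^*,y^*)$.
\end{enumerate}
\end{theorem}

\begin{proof}
A given index set $\cB$ of size $m$ is the optimal basis when $n$ inequalities hold: the $m$ basic variables and the $n-m$ nonbasic reduced costs must be positive. Change the sign of the $j$th column of $E$ together with $c_j$. This preserves the law of the data and reverses exactly the $j$th inequality. It also leaves $\gamma^*(E_\cB)$ unchanged, since $G^{-1}A$ changes by a similarity. Hence, before conditioning,
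\[
\Pb\bigl(\cB\mbox{ is optimal},\ \gamma^*(E_\cB)>x\bigr)=2^{-n}\,\Pb\bigl(\gamma^*(E_\cB)>x\bigr).
\]
So, given solvability, the optimal basis is uniformly distributed. Given also the basis, $\gamma^*(E_\cB)$ has the same law as for an unconditioned Gaussian matrix with the same blocks.

Let $m_k$ be the number of basic columns in block $k$. Then $m_k\le\bar p\,m$, and the hypergeometric variance bound gives $\Ex\sum_k(m_k/m-p_k)^2\le1/m$. The sums of squares and of cubes of the fractions $m_k/m$ thus tend to $S_2$ and $S_3$ in probability. Theorem \ref{thm:main} applies along every sequence of partitions with these limits, which proves part (1). Parts (2) and (3) follow from part (1) and Lemmas \ref{lm:generic} and \ref{lm:identify}.
\end{proof}

\begin{remark}
The same proof covers planted instances in the spirit of \cite{Todd}. There one draws $E$ as in Assumption B. Independently of $E$, one draws a uniform basis $\cB$ and a triple with a joint density, consisting of $x^*_\cB>0$, $y^*$ and positive reduced costs. These determine $q$ and $c$, and no conditioning is needed.
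\end{remark}

\begin{remark}
Our results are consistent with \cite{HL,BSUMM}. They show that a constant stepsize that is ``sufficiently small'' in the sense of those papers must typically be $O(\rho m^{-1/3})$ on these problems. They do not apply to diminishing stepsizes. Nor do they apply to basis pursuit with a very sparse solution, where the active columns form a tall matrix.
\end{remark}

\section{Numerical Size of the Effect}

The constant $C_*$ is small. Table \ref{table} lists it for the direct extension of the ADMM, together with $1-\exp(-C_*\sqrt m)$. The latter is the divergence probability obtained by putting $\gamma=1$ in the limit law. This substitution is an extrapolation: for fixed $\gamma$ we have proved that the probability tends to one, but not that it does so at this rate. The entries are computed from the formula and are not simulations.

\begin{table}[ht]
\centering
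\begin{tabular}{|l|c|c|c|c|}
\hline
Partition & $C_*$ & $m=10^2$ & $m=10^4$ & $m=10^6$\\
\hline
$3$ equal blocks & $3.9\times10^{-4}$ & $0.4\%$ & $4\%$ & $33\%$\\
$10$ equal blocks & $2.6\times10^{-3}$ & $3\%$ & $23\%$ & $93\%$\\
scalar blocks & $4.1\times10^{-3}$ & $4\%$ & $34\%$ & $98\%$\\
\hline
\end{tabular}
\caption{The constant $C_*$ and the extrapolated divergence probability at $\gamma=1$.}
\label{table}
\end{table}

These values suggest why divergence is easy to miss in Gaussian experiments of moderate size, as reported in \cite{SLY}. It becomes common only in very large dimensions.

\section{Conclusion}

We have shown that failure of the cyclic multi-block ADMM, and of the cyclic BSUM-M with quadratic upper bounds and a fixed relative dual stepsize, is the typical behavior on large Gaussian linear systems and linear programs. The critical stepsize is of order $m^{-1/3}$ and has an explicit Weibull limit law. Fixed proximal terms and linearization change only the constant.

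The proofs use rotation invariance, and we do not know whether the law is universal for other entry distributions. For linear programs below the threshold we have proved only local convergence. It also remains open whether the randomly permuted ADMM with its standard stepsize converges almost surely on the systems studied here.

\end{document}
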